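\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PR}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathrm e}
\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Local solubility of diagonal forms of typical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

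\begin{abstract}
Let $\Gamma^*(k)$ be the least number of variables that forces every diagonal form of degree $k$ to have a nontrivial zero in every $p$-adic field. We show that $\Gamma^*(k)$ has normal order $k\log k/\log 2$ on the odd integers, and that $\Gamma^*(k)=k(\log k)^{2+o(1)}$ for almost all even $k$. It follows that, for almost all $k$, $\Gamma^*(k)$ is also the exact threshold for rational zeros of indefinite diagonal forms. The constant $1/\log 2$ relies on a recent preprint of Hughes; the exponents of $\log k$ do not.
\end{abstract}

\maketitle

\section{Introduction}

A diagonal form
\begin{equation}\label{form}
a_1x_1^k+\cdots+a_sx_s^k \qquad (a_1,\ldots,a_s\in\ZZ)
\end{equation}
has a nontrivial zero in every field $\QQ_p$ as soon as $s$ is large in terms of $k$. The least $s$ for which this holds for all choices of coefficients is denoted $\Gamma^*(k)$. The maximal order and the average order of this function have been known for more than fifty years. Both are accounted for by degrees of a special shape, and the normal order has remained undetermined. In this paper we find it for odd degrees, and we locate $\Gamma^*(k)$ for almost all even degrees to within a factor $O(\log\log k)$. The answers in the two cases differ by about a factor $\log k$. The proofs combine a construction in cyclotomic fields with a probabilistic study of the primes $p$ for which $p-1$ nearly divides a random integer.

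\subsection{Extreme and average values}

Davenport and Lewis \cite{DL} proved Artin's conjecture for diagonal forms by showing that $\Gamma^*(k)\le k^2+1$, with equality when $k+1$ is prime. Dodson \cite{Do67} gave sharper bounds for the other degrees, and showed \cite{Do69} that
\[
\sum_{k\le x}\Gamma^*(k)\sim \frac{\pi^2x^3}{18\log x}.
\]
The main term comes from the small multiples of shifted primes $p-1$. Exact values are known for small $k$; see \cite{BKKVR, GK} and the references there.

Far fewer variables are needed when $k$ is odd. Chowla and Shimura \cite{CS} showed that the upper limit of $\Gamma^*(k)/(k\log k)$ over odd $k$ lies between $1/\log2$ and $2/\log 2$. After an improvement by Norton \cite{No}, the value was found by Tiet\"av\"ainen.

\medskip
\textbf{Theorem A} (Tiet\"av\"ainen \cite{Ti}). We have
\[
\limsup_{k\to\infty,\ k\text{ odd}}\ \frac{\Gamma^*(k)}{k\log k}=\frac1{\log 2}.
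\]
\medskip

The lower bound in Theorem A is obtained by taking $p=2k+1$ prime. The $k$-th powers modulo $p$ are then $0$ and $\pm1$, and one uses the coefficients $1,2,4,8,\ldots$. Such degrees have density zero.

\subsection{The normal order}

We say that a property holds for \emph{almost all} $k$ if the exceptions have natural density zero. Our first result is that the extreme behavior in Theorem A is in fact the usual one.

\begin{thm}\label{thm:odd}
For every $\eps>0$ and almost all odd $k$,
\[
(1-\eps)\frac{k\log k}{\log 2}\le \Gamma^*(k)\le (1+\eps)\frac{k\log k}{\log 2}.
\]
\end{thm}

Together with Theorem A, this gives the odd counterpart of Dodson's formula:
\[
\ssum{k\le x\\ k\text{ odd}}\Gamma^*(k)\sim\frac{x^2\log x}{4\log 2}.
\]
A typical even degree requires many more variables than any odd degree of the same size.

\begin{thm}\label{thm:even}
For almost all even $k$,
\[
\frac{k(\log k)^2}{20(\log\log k)^2}\le \Gamma^*(k)\le \frac{6k(\log k)^2}{\log\log k}.
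\]
\end{thm}

We have not been able to remove the factor $\log\log k$ separating these bounds, and we expect the lower bound to be the true order. The exponent $2$ also occurs in Konyagin's upper bound \cite{Ko} for Waring's problem modulo a prime, which rests on Gauss sums and is insensitive to coefficients. The main novelty in Theorem \ref{thm:even} is the lower bound.

The lower bounds in Theorems \ref{thm:odd} and \ref{thm:even} use one estimate from a recent preprint of Hughes \cite{Hu}, quoted below as Lemma \ref{lem:Hughes}. The upper bounds do not. Without that estimate we lose only a factor tending to infinity arbitrarily slowly, as the next theorem shows. Its proof uses only results in the refereed literature.

\begin{thm}\label{thm:tight}
There is an absolute constant $c>0$ with the following property. For $0<\delta<1$, the odd $k$ with $\Gamma^*(k)<\delta k\log k$ and the even $k$ with $\Gamma^*(k)<\delta k(\log k/\log\log k)^2$ form a set of upper density $O(\delta^c)$.
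\end{thm}

\subsection{Diagonal congruences and shifted primes}

Let $H$ be a subgroup of $(\ZZ/N\ZZ)^*$. Call a sequence $a_1,\ldots,a_s$ of residues \emph{$H$-free} if
\[
a_1h_1+\cdots+a_sh_s\not\equiv0\pmod N
\]
whenever $h_1,\ldots,h_s\in H\cup\{0\}$ are not all zero. Let $D(H)$ be the greatest length of an $H$-free sequence. Write $D(p,t)=D(H)$ when $N=p$ is prime and $H$ has order $t$.

Choosing the $a_i$ at random gives $D(p,t)\ge\lfloor \log p/\log(t+1)\rfloor$. The values of $t$ that we shall need have size $(\log p)^{1-o(1)}$, so this is only about $\log p/\log\log p$. One can do much better when $t$ is a prime or twice a prime.

\begin{thm}\label{thm:D}
Let $\ell$ be an odd prime and let $p\equiv1\pmod{2\ell}$ be prime. Then
\begin{align*}
(\ell-1)\Big(\frac{\log p}{\log\ell}-4\ell\Big)&\le D(p,\ell)\le \ell\log p,\\
\Big\lfloor\frac{\log \ell}{\log 2}\Big\rfloor\Big(\frac{\log p}{\log\ell}-4\ell\Big)&\le D(p,2\ell)\le\frac{\log p}{\log 2}.
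\end{align*}
\end{thm}

To apply this to a degree $k$, we need a large prime $p$ with $p-1$ dividing $2\ell k$, where $\ell$ is somewhat smaller than $\log k$.

\begin{thm}\label{thm:primes}
Let $T=T(x)$ satisfy $\log x/(\log\log x)^2\le T\le\log x$. Let $M(x,Y)$ be the number of $k\le x$ for which there is no prime of the form
\[
p=2\ell d+1,\qquad \ell\in(T,2T]\text{ prime},\quad d\mid k,\quad d\text{ odd},\quad d\ge Y.
\]

(a) There is an absolute constant $c>0$ such that for each fixed $0<\delta<1$ we have
\[
\limsup_{x\to\infty}\frac{M(x,x^\delta)}x\ll\delta^c,
\]
with an absolute implied constant.

(b) We have $M\big(x,\,x\exp(-(\log x)^{2/3})\big)=o(x)$ as $x\to\infty$.
\end{thm}

Looking for primes $td+1$ with $d$ running over the divisors of a given integer is an idea of Prachar \cite{Pr}. We work in the Kubilius model for the small prime factors of $k$. Part (a) uses Ford's estimate \cite{Fo} for shifted primes with a prescribed smooth part, and repeats a trial at many scales, as in the work of Maier and Tenenbaum \cite{MT}.

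Part (b) is the only place where \cite{Hu} enters. An input of this depth is to be expected, since taking $k$ smooth in (b) produces infinitely many primes $p$ with all prime factors of $p-1$ below $p^{\eps}$. That statement was first obtained in the preprints \cite{OA1,OA2}, from which the method of \cite{Hu} descends by way of work of L\"u, Wang and Wu.

\subsection{An application}

Let $N(k)$ be the least $s$ such that every indefinite form \eqref{form} has a nontrivial integer zero, every form of odd degree being counted as indefinite. Meyer's theorem gives $N(2)=5$. Wooley's work on smooth Weyl sums \cite{Wo} yields the following Hasse principle (see the introduction of \cite{BD}). There is a function $s_0(k)=(1+o(1))k\log k$ such that a form \eqref{form} with $s\ge s_0(k)$ has a nontrivial integer zero whenever it has nontrivial zeros in $\mathbb R$ and in every $\QQ_p$. Our lower bounds lie above this threshold.

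\begin{cor}
For almost all $k$ we have $N(k)=\Gamma^*(k)$. In particular, Theorems \ref{thm:odd} and \ref{thm:even} hold with $N(k)$ in place of $\Gamma^*(k)$.
\end{cor}

\begin{proof}
Some form in $\Gamma^*(k)-1$ variables has no nontrivial zero in some $\QQ_p$. For large $j$, the negative integer $1-p^j$ is a $k$-th power in $\QQ_p$. Multiplying one coefficient by it if necessary, we may take the form to be indefinite. Hence
\[
\Gamma^*(k)\le N(k)\le\max\big(\Gamma^*(k),\lceil s_0(k)\rceil\big).
\]
Since $1/\log2>1$, Theorems \ref{thm:odd} and \ref{thm:even} give $\Gamma^*(k)>s_0(k)$ for almost all $k$.
\end{proof}

For even $k$, Theorem \ref{thm:tight} is enough for this deduction.

Throughout, $p,q,\ell$ denote primes, $P^-(n)$ is the least prime factor of $n$, $x$ is large, and
\[
L=\log x .
\]

\section{Zero-sum inequalities}

The first lemma is the usual passage between forms and congruences \cite{DL,Do67}.

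\begin{lem}\label{lem:reduce}
(i) If $t\mid p-1$ and $(p-1)/t$ divides $k$, then $\Gamma^*(k)>kD(p,t)$.

(ii) Let $p^\tau\|k$. Put $\gamma=\tau+2$ if $p=2$ and $\tau>0$, and $\gamma=\tau+1$ otherwise. Let $H_p$ be the group of $k$-th powers in $(\ZZ/p^\gamma\ZZ)^*$. Then $\Gamma^*(k)\le 1+k\max_pD(H_p)$.
\end{lem}

\begin{proof}
(i) The nonzero $k$-th powers modulo $p$ lie in the subgroup $H$ of order $t$. Let $a_1,\ldots,a_s$ be $H$-free and consider
\[
\sum_{j=0}^{k-1}p^j\big(a_1x_{1j}^k+\cdots+a_sx_{sj}^k\big).
\]
If the variables in the $j$-th summand are not all zero, then that summand is nonzero and has $p$-adic valuation congruent to $j$ modulo $k$. So the form has no nontrivial zero in $\QQ_p$.

(ii) We may assume that no coefficient vanishes. Among $kD(H_p)+1$ coefficients, some $D(H_p)+1$ have valuations congruent modulo $k$. Set the other variables to zero and rescale so that these coefficients are units. The resulting form has a zero modulo $p^\gamma$ in which some variable is a unit. This lifts to $\ZZ_p$, because a unit that is a $k$-th power modulo $p^\gamma$ is a $k$-th power in $\ZZ_p$.
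\end{proof}

Any $N$ residues modulo $N$ have a nonempty subsequence with sum zero, so $D(H)<N$. The next bound adapts the rank argument for the Sperner capacity of a directed cycle, due to Calderbank, Frankl, Graham, Li and Shepp \cite{CFGLS}; see also Alon \cite{Al}.

\begin{lem}\label{lem:rank}
Let $H$ be a subgroup of $(\ZZ/N\ZZ)^*$. Suppose that $h_1+\cdots+h_g\equiv0\pmod N$ with $g\ge2$ and all $h_i\in H$. Then
\[
D(H)\le\frac{\log N}{\log(g/(g-1))}\le g\log N.
\]
\end{lem}

\begin{proof}
The partial sums $\psi(u)=h_1+\cdots+h_u$ define a map $\psi:\ZZ/g\ZZ\to\ZZ/N\ZZ$ with $\psi(u+1)-\psi(u)\in H$ for all $u$. Let $a_1,\ldots,a_s$ be $H$-free. The map
\[
(\ZZ/g\ZZ)^s\to\ZZ/N\ZZ,\qquad (u_1,\ldots,u_s)\mapsto\sum_i a_i\psi(u_i),
\]
has a fiber $F$ with $|F|\ge g^s/N$.

The $g\times g$ matrix $A(u,v)=1_{v=u}-1_{v=u+1}$ has rank $g-1$, so $A^{\otimes s}$ has rank $(g-1)^s$. A nonzero off-diagonal entry of $A^{\otimes s}$ indexed by $F\times F$ would give a nonempty set $I$ with
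\[
\sum_{i\in I}a_i\big(\psi(u_i+1)-\psi(u_i)\big)\equiv0\pmod N,
\]
which is impossible. Thus the $F\times F$ submatrix is the identity, and $g^s/N\le(g-1)^s$.
\end{proof}

For the subgroup $H$ of order $t$ modulo $p$, put
\begin{equation}\label{G}
G(\xi)=\frac1t\sum_{h\in H}\er^{2\pi i\xi h/p}\qquad(\xi\in\ZZ/p\ZZ).
\end{equation}

\begin{lem}\label{lem:fourier}
If $\sum_{\xi\ne0}|G(\xi)|^s<1$, then for any nonzero residues $a_1,\ldots,a_s$ there are $h_1,\ldots,h_s\in H$ with $\sum a_ih_i\equiv0\pmod p$. In particular $D(p,t)<s$.
\end{lem}

\begin{proof}
The number of solutions is $t^sp^{-1}\big(1+\sum_{\xi\ne0}\prod_iG(a_i\xi)\big)$, which is positive by H\"older's inequality.
\end{proof}

\section{Cyclotomic integers: the proof of Theorem \ref{thm:D}}

The upper bounds follow from Lemma \ref{lem:rank}, with $g=\ell$ and $g=2$ respectively.

For the lower bounds we lift to $\ZZ[\zeta]$, where $\zeta=\er^{2\pi i/\ell}$. Such lifts are familiar from Waring's problem modulo $p$ (see, e.g., \cite{CCP}). We shall use the ramified prime $\lambda=1-\zeta$ to keep a sum from vanishing, and its norm to keep it from vanishing modulo $p$. Put
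\[
n=\Big\lfloor\frac{\log p}{(\ell-1)\log\ell}\Big\rfloor-3,
\]
so that
\begin{equation}\label{n}
\ell^{(n+3)(\ell-1)}\le p,\qquad n(\ell-1)\ge\frac{\log p}{\log\ell}-4\ell.
\end{equation}
We may assume that $n\ge1$.

For $0\le i\le\ell-2$, let $f_i(X)$ be obtained from $(1-X)^i$ by reducing each coefficient modulo $\ell$ into $(-\ell/2,\ell/2)$. Every conjugate of $f_i(\zeta)$ has modulus less than $\ell^2$. Also $f_i(\zeta)\equiv\lambda^i\pmod\ell$, and $\ell$ has $\lambda$-adic valuation $\ell-1$. Hence the $n(\ell-1)$ numbers
\[
\beta_{ij}=\ell^jf_i(\zeta)\qquad(0\le i\le\ell-2,\ \ 0\le j<n)
\]
have the distinct valuations $i+(\ell-1)j$.

When $t=\ell$, form the sequence consisting of $\ell-1$ copies of each $\beta_{ij}$. When $t=2\ell$, form the sequence of all $2^m\beta_{ij}$ with $0\le m<\lfloor\log\ell/\log2\rfloor$. Give each term a weight which is $0$ or a $t$-th root of unity, not all weights being $0$. The weighted sum is
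\[
\Theta=\sum_{i,j}\theta_{ij}\beta_{ij},
\]
where $\theta_{ij}\in\ZZ[\zeta]$ has all conjugates of modulus at most $\ell-1$.

We claim that $\lambda\nmid\theta_{ij}$ if some weight attached to $\beta_{ij}$ is nonzero. Recall that $\zeta\equiv1\pmod\lambda$. In the first case $\theta_{ij}$ is congruent to the number of nonzero weights attached to $\beta_{ij}$. In the second it is congruent to a nonempty signed sum of distinct powers $2^m$. Either way this is a nonzero integer of modulus less than $\ell$, which proves the claim.

The nonzero terms of $\Theta$ therefore have distinct valuations, and $\Theta\ne0$. Every conjugate of $\Theta$ has modulus at most
\[
(\ell-1)^2\ell^2\,\frac{\ell^n-1}{\ell-1}<\ell^{n+3}.
\]
By \eqref{n}, the norm of $\Theta$ is nonzero and less than $p$ in modulus.

Let $\fp$ be a prime ideal above $p$. It has norm $p$, so $\Theta\notin\fp$. Reduction modulo $\fp$ maps the $t$-th roots of unity bijectively onto the subgroup $H$ of order $t$. Our sequence thus reduces to an $H$-free sequence, and \eqref{n} gives the stated lengths. \qed

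\section{Multiplying by small primes}\label{sec:mult}

Let $X_q$, for $q$ prime, be independent random variables with $\PR(X_q=j)=q^{-j}(1-1/q)$ for $j\ge0$. This is the Kubilius model. We begin by quoting three results.

\begin{lem}[Tenenbaum \cite{Te}]\label{lem:Kub}
Let $k$ be uniformly distributed on the integers in $[1,x]$, and let $2\le v\le x$. The total variation distance between the vector of exponents of the primes $q\le v$ in $k$ and the vector $(X_q:q\le v)$ is $O(u^{-u}+x^{-1/2})$, where $u=\log x/\log v$.
\end{lem}

Let $\Phi_n(X,v)$ count the odd primes $p\le X$ with $n\mid p-1$ and $P^-((p-1)/n)>v$.

\begin{lem}[Ford {\cite[Lemmas 3.1--3.3]{Fo}}]\label{lem:Ford}
There is an absolute constant $u_0\ge2$ with the following property. If $X$ is large and $2\le v\le X^{1/u_0}$, then
\[
0.9\,\pi(X)g_v(n)\le\Phi_n(X,v)\le1.1\,\pi(X)g_v(n)
\]
for all even $n\le v$ outside a set $\cE(X,v)$ with $\sum_{n\in\cE(X,v)}1/n\ll(\log X)^{-2}$. Here $g_v(n)$ does not depend on $X$, and $g_v(n)\asymp1/(\phi(n)\log v)$.
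\end{lem}

This special case is unconditional, as it needs only the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem.

Write $\Lambda_w(n)=1_{P^-(n)>w}\prod_{q\le w}(1-1/q)^{-1}$. The third result is \cite[Theorem 12]{Hu}. In the notation used there we take $c=2$, $\vartheta=1/4$, $\kappa=1/10$, $\nu=-1$, $A=11$, and $\xi$ with values in $\{0,1\}$.

\begin{lem}[Hughes]\label{lem:Hughes}
There are absolute constants $K,C\ge1$ with the following property. Let $X$ be large and put $w_i=16^{i-1}(\log X)^{1/10}$. Choose $K$ distinct indices $i\ge1$ with $2w_i\le(\log X)^{1/4}$, and for each of them a set of primes in $(\er^{w_i},\er^{2w_i}]$. Let $\cA'$ be the set of products of one prime from each of these $K$ sets. Then, uniformly in these choices and for $(\log X)^C\le w\le\exp((\log X)^{9/10})$,
\[
\sum_{h\ge1}\bigg|\ssum{a\in\cA'\\X<ah+1\le2X}\big(\Lambda(ah+1)-\Lambda_w(ah+1)\big)\bigg|\ll\frac X{(\log X)^{11}}.
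\]
\end{lem}

We now set up the multipliers. Fix an integer $r\ge5$; implied constants may depend on $r$. Put
\[
y=\exp(L^{1/4}),\qquad I=\Big\lfloor\frac{\log L}{50r}\Big\rfloor,\qquad L_i=16^{i-1}L^{1/10}\quad(1\le i\le rI),
\]
and note that $L_i\le L^{1/6}$. Define
\[
\cQ_i=\{q:1.2L_i<\log q\le1.8L_i\},\qquad \cR_j=\bigcup_{(j-1)I<i\le jI}\cQ_i\quad(1\le j\le r).
\]
The sets $\cR_j$ are disjoint, and Mertens' theorem gives $V_j:=\sum_{q\in\cR_j}1/q\asymp\log L$. Let $\cA$ be the set of products $q_1\cdots q_r$ with $q_j\in\cR_j$, and let $\cL$ be the set of primes in $(T,2T]$. Put
\begin{equation}\label{W}
V=\sum_{a\in\cA}\frac1a=V_1\cdots V_r,\qquad W=|\cL|\,V\gg L(\log L)^2.
\end{equation}
The numbers $2\ell a$ with $\ell\in\cL$ and $a\in\cA$ are distinct and less than $y$.

For a positive integer $b$, let $N_a(b)$ be the number of $\ell\in\cL$ for which $2\ell ab+1$ is prime. Let $\bfm=\prod_{q\le y}q^{X_q}$, and define
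\[
\eta(b)=\PR\big(N_a(b)=0\text{ for every }a\in\cA\text{ dividing }\bfm\big).
\]
The events $a\mid\bfm$ and $a'\mid\bfm$ are independent when $(a,a')=1$. Hence the random variable $\sum_{a\in\cA,\,a\mid\bfm}N_a(b)$ has mean $S(b)$ and variance at most $\Delta(b)$, where
\[
S(b)=\sum_{a\in\cA}\frac{N_a(b)}a,\qquad\Delta(b)=\ssum{a,a'\in\cA\\(a,a')>1}\frac{N_a(b)N_{a'}(b)}{[a,a']}.
\]
By Chebyshev's inequality,
\begin{equation}\label{cheb}
\eta(b)\le\Delta(b)/S(b)^2\qquad\text{if }S(b)>0.
\end{equation}

\begin{lem}\label{lem:second}
Let $y\le v\le B_1$ and $2B_1\le B_2\le x$. Put
\[
\cB=\{B_1<b\le B_2:P^-(b)>v\},\qquad U=\frac{\log(B_2/B_1)}{\log v},\qquad\mu=\frac W{\log B_1}.
\]
Then, for any fixed $\kappa>0$,
\[
\sum_{b\in\cB}\frac1b\ll U,\qquad\sum_{b\in\cB}\frac{S(b)^2}b\ll U\mu^2,\qquad\ssum{b\in\cB\\S(b)\ge\kappa\mu}\frac{\eta(b)}b\ll_\kappa\frac U{\log L}.
\]
\end{lem}

\begin{proof}
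Cover $(B_1,B_2]$ by $O(\log(B_2/B_1))$ dyadic intervals and apply the upper bound sieve \cite[Theorem 2.2]{HR} to each. This gives the first estimate.

Let $n=2\ell a$ and $n'=2\ell'a'$ be distinct, and put $f(m)=\prod_{q\mid m}(1+2/q)$. Each of $n,n'$ has $r+2$ prime factors, so $f(nn')\ll1$. The same sieve gives
\begin{equation}\label{pairs}
\ssum{b\in\cB\\nb+1\text{ prime}}\frac1b\ll\frac U{\log B_1},\qquad
\ssum{b\in\cB\\nb+1,\ n'b+1\text{ prime}}\frac1b\ll\frac{Uf(n-n')}{(\log B_1)^2}.
\end{equation}

We average $f(n-n')$ over $\ell$. Let $P$ be the product of the odd primes up to $L$. As $n-n'$ has at most $L$ prime factors,
\[
f(n-n')\ll\sum_{d\mid(n-n',P)}\frac{2^{\omega(d)}}d.
\]
For $d\mid P$ we have $(d,2a)=1$, so the condition $d\mid2\ell a-n'$ confines $\ell$ to one class modulo $d$. If $d\le\sqrt T$, this class contains $O(|\cL|/\phi(d))$ elements of $\cL$, by the Brun--Titchmarsh inequality. Otherwise it contains $O(\sqrt T)$. Therefore
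\[
\ssum{\ell\in\cL\\2\ell a\ne n'}f(2\ell a-n')\ll|\cL|+\sqrt T(\log L)^2\ll|\cL|.
\]

Since $|\cL|/\log B_1=\mu/V$, summing \eqref{pairs} over $\ell$ and $\ell'$ gives
\begin{equation}\label{NN}
\sum_{b\in\cB}\frac{N_a(b)N_{a'}(b)}b\ll U\Big(\frac{\mu^2}{V^2}+1_{a=a'}\frac\mu V\Big).
\end{equation}
By \eqref{W} we have $\mu\gg(\log L)^2$. Dividing \eqref{NN} by $aa'$ and summing proves the second estimate.

Sorting the pairs $a,a'$ by the set $J$ of indices at which they share a prime, we find
\[
\ssum{a,a'\in\cA\\(a,a')>1}\frac1{[a,a']}\le\sum_{J\ne\emptyset}\ \prod_{j\in J}V_j\prod_{j\notin J}V_j^2\ll\frac{V^2}{\log L}.
\]
So \eqref{NN} also gives $\sum_{b\in\cB}\Delta(b)/b\ll U(\mu^2/\log L+\mu)\ll U\mu^2/\log L$. The third estimate follows from \eqref{cheb}.
\end{proof}

\section{Shifted primes: the proof of Theorem \ref{thm:primes}}

In both parts we take $d=ab$, where $a\in\cA$, $P^-(b)>y$, and $a$ and $b$ divide $k$. Such a $d$ is an odd divisor of $k$. What we need is $N_a(b)>0$.

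\subsection{Part (a)}

Take $r=5$. We may assume that $\delta$ is small. Let $J\ge1$ be the largest integer with $(4u_0)^{-2J}\ge\delta$, and put $v_j=x^{(4u_0)^{-j}}$. For $J<j\le2J$ let
\[
\cB_j=\{v_j^{u_0}<b\le v_{j-1}:P^-(b)>v_j\},\qquad\mu_j=\frac W{u_0\log v_j}.
\]
Every element of $\cB_j$ exceeds $x^\delta$, and Lemma \ref{lem:second} applies to $\cB_j$ with $U=3u_0$.

Fix $j$ and write $v=v_j$. Let $X$ be a power of $2$ in $[v^{2u_0},v^{3u_0}]$. If $n=2\ell a$ lies outside $\cE(X,v)\cup\cE(2X,v)$, then Lemma \ref{lem:Ford} gives
\[
\Phi_n(2X,v)-\Phi_n(X,v)\gg\frac X{n(\log v)^2}.
\]
Each prime counted on the left is $nb+1$ with $b\in\cB_j$ and $b\le2X/n$. So these $b$ have reciprocal sum $\gg(\log v)^{-2}$.

Weight each $n$ by $1/a$. The total weight is $W$. Since $1/a\le4T/n$, the excluded $n$ have weight $O(T/(\log X)^2)=o(1)$. Summing over $n$ and over the $\gg\log v$ values of $X$, we obtain
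\[
\sum_{b\in\cB_j}\frac{S(b)}b\gg\mu_j.
\]
Let $\cG_j=\{b\in\cB_j:S(b)\ge\kappa\mu_j\}$, where $\kappa$ is a small absolute constant. By the first estimate of Lemma \ref{lem:second}, $\cG_j$ supplies at least half of the last sum. The second estimate and the Cauchy--Schwarz inequality then give
\begin{equation}\label{good}
\sum_{b\in\cG_j}\frac1b\gg1.
\end{equation}

Now consider the random integers $\bfb_j=\prod_{v_j<q\le v_{j-1}}q^{X_q}$ for $J<j\le 2J$. They are independent of one another and of $\bfm$. For $b\in\cB_j$,
\[
\PR(\bfb_j=b)=\frac1b\prod_{v_j<q\le v_{j-1}}\Big(1-\frac1q\Big)\asymp\frac1b.
\]
By \eqref{good}, the probability that $\bfb_j\notin\cG_j$ for every $j$ is at most $\er^{-c_1J}$, with $c_1>0$ absolute. By the third estimate of Lemma \ref{lem:second}, the probability that some $\bfb_j$ lies in $\cG_j$ and has $N_a(\bfb_j)=0$ for all $a\in\cA$ dividing $\bfm$ is $O(J/\log L)$. Outside these two events there are $j$ and $a\mid\bfm$ with $\bfb_j\in\cB_j$ and $N_a(\bfb_j)>0$.

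All of these events depend only on the $X_q$ with $q\le v_J$. Lemma \ref{lem:Kub}, with $u=(4u_0)^J$, shows that
\[
\frac{M(x,x^\delta)}x\le\er^{-c_1J}+O\big((4u_0)^{-J}\big)+o(1).
\]
Since $J\gg\log(1/\delta)$, this proves (a). \qed

\subsection{Part (b)}

Take $r=K+5$ and $w=L^{C+1}$, with $K$ and $C$ as in Lemma \ref{lem:Hughes}. Put
\[
z=\exp(L^{1/2}),\qquad U=\sqrt{\log L},\qquad\cB=\{xz^{-U}<b\le x:P^-(b)>z\}.
\]
Every element of $\cB$ exceeds $x\exp(-L^{2/3})$. We first show that $S(b)\gg W/L$ for nearly all $b\in\cB$.

For $X$ a power of $2$ in $[x^{1/2},x^2]$, let
\[
E(X,h)=\ssum{a\in\cA\\X<ah+1\le2X}\big(\Lambda(ah+1)-\Lambda_w(ah+1)\big),\qquad R(h)=\sum_X\frac{|E(X,h)|}X.
\]
For such $X$, the numbers $w_i$ in Lemma \ref{lem:Hughes} satisfy $0.93L_i\le w_i\le1.08L_i$. Thus $\cQ_i\subset(\er^{w_i},\er^{2w_i}]$ and $2w_i\le(\log X)^{1/4}$ for $i\le rI$.

Absorb the last five prime factors of $a$ into $h$, using the triangle inequality. Each new value of $h$ is at most $2X$, and so arises $O(L^5)$ times. The products of the first $K$ prime factors split into $I^K\le L$ sets of the type $\cA'$. Hence Lemma \ref{lem:Hughes} gives $\sum_h|E(X,h)|\ll XL^{-5}$, and
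\begin{equation}\label{R}
\sum_hR(h)\ll L^{-4}.
\end{equation}

For $Q\ge\exp(L^{1/10})$, the fundamental lemma and the Bombieri--Vinogradov theorem give
\[
\#\{Q<q\le2Q:P^-(nq+1)>w\}\gg\frac Q{\log Q\log w}
\]
uniformly for even $n$. Indeed, we remove at most one reduced class modulo each odd prime up to $w$, and $\log Q/\log w\to\infty$. Consequently $\sum_{q\in\cR_1}\Lambda_w(nq+1)/q\gg V_1$. So for some constant $c_2>0$ and all even $h$,
\[
\sum_{a\in\cA}\frac{\Lambda_w(ah+1)}a\ge2c_2V.
\]

Let $h=2\ell b$ with $\ell\in\cL$ and $b\in\cB$. For each $a\in\cA$ there is exactly one of our $X$ with $X<ah+1\le2X$, and then $h/(2X)\le1/a\le h/X$. Since $\Lambda$ and $\Lambda_w$ are nonnegative,
\[
\sum_{a\in\cA}\frac{\Lambda(ah+1)}a\ge\frac12\sum_{a\in\cA}\frac{\Lambda_w(ah+1)}a-hR(h)\ge c_2V-hR(h).
\]
Sum over $\ell$ and use $\log(ah+1)\le2L$. This gives
\[
2L\,S(b)\ge c_2W-\rho(b),\qquad\rho(b):=4Tb\sum_{\ell\in\cL}R(2\ell b)+2L\sum_{\ell,a}\frac1a,
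\]
where the last sum is over the pairs for which $2\ell ab+1$ is a proper prime power. For given $\ell$ and $a$ this happens for $O(\sqrt{xy})$ values of $b\le x$. The numbers $2\ell b$ are distinct, so \eqref{R} gives $\sum_{b\in\cB}\rho(b)/b\ll L^{-3}$.

It follows that the $b\in\cB$ with $S(b)<c_2W/(4L)$ have reciprocal sum $O(L^{-3})$. To the others we apply Lemma \ref{lem:second}, in which now $\mu\sim W/L$. We conclude that
\begin{equation}\label{eta}
\sum_{b\in\cB}\frac{\eta(b)}b\ll\frac1{\sqrt{\log L}}.
\end{equation}

It remains to pass from the model to the integers. Write each $k\le x$ as $k=mnb$, where the prime factors of $m$, $n$ and $b$ lie in $[2,y]$, $(y,z]$ and $(z,\infty)$ respectively. We discard three sets of $k$, each of size $o(x)$:
\begin{itemize}
\item those with $k\le x/z$;
\item those with $n=1$, which number $O(x\log y/\log z)$ by the sieve;
\item those with $mn>z^{U-1}$, which number $O(x/U)$ because $\log(mn)$ has mean value $O(\log z)$.
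\end{itemize}
For the remaining $k$ we have $b\in\cB$. Given $m$ and $b$, the number of $n$ with $1<n\le x/(mb)$ and $P^-(n)>y$ is
\[
\ll\frac x{mb\log y}\ll\frac xb\,\PR(\bfm=m).
\]
Sum this over the pairs $m,b$ such that $N_a(b)=0$ for all $a\in\cA$ dividing $m$. The total is $\ll x\sum_{b\in\cB}\eta(b)/b$, which is $o(x)$ by \eqref{eta}. \qed

\section{Lower bounds: the proof of Theorems \ref{thm:odd} and \ref{thm:tight}}\label{sec:lower}

Fix $0<\theta\le1$. Suppose that $k\le x$ admits a prime $p=2\ell d+1$ as in Theorem \ref{thm:primes}, with $\log d\ge(\theta-o(1))L$.

For odd $k$ we choose $T=L/(\log L)^2$. Then $\ell\to\infty$ and $\ell\log\ell=o(L)$. Since $(p-1)/(2\ell)=d$ divides $k$, Lemma \ref{lem:reduce}(i) and Theorem \ref{thm:D} give
\begin{equation}\label{low-odd}
\Gamma^*(k)>kD(p,2\ell)\ge(\theta-o(1))\frac{kL}{\log2}.
\end{equation}

For even $k$ we choose $T=\theta L/(12\log L)$. Then $\ell=\alpha\theta L/\log L$ with $\frac1{12}\le\alpha\le\frac16$, and so $\alpha(1-4\alpha)\ge\frac1{18}$. As $d$ is odd, $(p-1)/\ell=2d$ divides $k$. Hence
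\begin{equation}\label{low-even}
\Gamma^*(k)>kD(p,\ell)\ge\Big(\frac{\theta^2}{18}-o(1)\Big)\frac{kL^2}{(\log L)^2}.
\end{equation}

We have $\log k\sim L$ for all but $o(x)$ integers $k\le x$. In Theorem \ref{thm:tight} we may assume that $\delta<1/20$. That theorem then follows from \eqref{low-odd}, \eqref{low-even} and Theorem \ref{thm:primes}(a), with $\theta=\sqrt{20\delta}$.

By Theorem \ref{thm:primes}(b), we may take $\theta=1$ for all but $o(x)$ integers $k\le x$. Then \eqref{low-odd} and Theorem A prove Theorem \ref{thm:odd}, and \eqref{low-even} proves the lower bound in Theorem \ref{thm:even}. \qed

\section{The upper bound: the proof of Theorem \ref{thm:even}}

Lemma \ref{lem:rank} bounds $D(p,t)$ when $t$ has a small prime factor. For the other $t$, we show that sums of roots of unity are well distributed modulo $p$ unless $p$ lies in a very thin set. The comparison of collisions modulo $p$ with collisions in characteristic zero, on average over $p$, is in the spirit of Breuillard and Varj\'u \cite{BV}.

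Let $\zeta_1,\ldots,\zeta_{2\nu}$ be independent, uniformly distributed $t$-th roots of unity, and put
\[
\Theta=\zeta_1+\cdots+\zeta_\nu-\zeta_{\nu+1}-\cdots-\zeta_{2\nu},\qquad E_\nu(t)=\PR(\Theta=0).
\]
For $p\equiv1\pmod t$ and $G$ as in \eqref{G}, define $F_\nu(p,t)$ by
\begin{equation}\label{F}
\frac1p\sum_{\xi\bmod p}|G(\xi)|^{2\nu}=E_\nu(t)+F_\nu(p,t).
\end{equation}

\begin{lem}\label{lem:F}
We have $F_\nu(p,t)\ge0$ and
\[
\sum_{p\equiv1\ (\mathrm{mod}\ t)}F_\nu(p,t)\log p\le\log(2\nu).
\]
\end{lem}

\begin{proof}
The prime $p$ splits into $\phi(t)$ prime ideals $\fp$ of norm $p$ in the $t$-th cyclotomic field. For each of them the left side of \eqref{F} equals $\PR(\Theta\in\fp)$. Thus $F_\nu(p,t)=\PR(0\ne\Theta\in\fp)$. If $\Theta\ne0$, the product of the norms of the prime ideals containing $\Theta$ is at most the absolute norm of $\Theta$, which is at most $(2\nu)^{\phi(t)}$. Take logarithms and expectations, and divide by $\phi(t)$.
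\end{proof}

\begin{lem}\label{lem:E}
We have $E_\nu(t)\le\nu!/\phi(t)^\nu$. If $\nu=nm$ with positive integers $m$ and $n\le\phi(t)$, then $E_\nu(t)\le\er\sqrt\nu\,(2\pi m)^{-n/2}$.
\end{lem}

\begin{proof}
Let $\zeta=\er^{2\pi i/t}$ and $n\le\phi(t)$. The quantity $E_\nu(t)^{1/(2\nu)}$ is the $L^{2\nu}$ norm, on the dual group of $\ZZ[\zeta]$, of the Fourier transform of the uniform measure on the $t$-th roots of unity. That measure is the average of the $t$ rotations of the uniform measure on $\{1,\zeta,\ldots,\zeta^{n-1}\}$, and rotation does not change the norm. By Minkowski's inequality, $\PR(\Theta=0)$ does not decrease if the $\zeta_i$ are drawn from the latter set.

The elements of this set are linearly independent. So $E_\nu(t)$ is at most the largest of the multinomial probabilities $\nu!/(n^\nu\nu_1!\cdots\nu_n!)$. Taking $n=\phi(t)$ gives the first bound. If $\nu=nm$, the largest has all $\nu_i=m$, and Stirling's formula gives the second.
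\end{proof}

\begin{lem}\label{lem:mix}
Let $t$ be sufficiently large, $p\equiv1\pmod t$ and $t\le p^{1/8}$. Suppose that $E_\nu(t)\le1/p$, and that $F_4(p,t)$ and $F_\nu(p,t)$ are at most $t^3/p$. Then $D(p,t)\ll\nu\log t$.
\end{lem}

\begin{proof}
By \eqref{F},
\begin{equation}\label{moment}
\sum_{\xi\ne0}|G(\xi)|^{2\nu}\le t^3.
\end{equation}
Let $H$ be the subgroup of order $t$, and let $\Sigma=H+H+H+H$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:E},
\[
|\Sigma|\ge\frac1{E_4(t)+F_4(p,t)}\ge\frac1{24\phi(t)^{-4}+t^{-5}}\ge t^{7/2}.
\]
Define $\sigma(\xi)\ge0$ by
\[
\sigma(\xi)^2=1-|G(\xi)|^2=\frac1{2t^2}\sum_{h,h'\in H}\big|1-\er^{2\pi i\xi(h-h')/p}\big|^2.
\]
Then $\sigma(\xi+\xi')\le\sigma(\xi)+\sigma(\xi')$, and $\sigma(h\xi)=\sigma(\xi)$ for $h\in H$.

Suppose that $\sigma(\xi)^2\le1/(32\nu)$ for some $\xi\ne0$. Then every $\xi'\in\xi\Sigma$ has $\sigma(\xi')^2\le1/(2\nu)$, and so $|G(\xi')|^{2\nu}\ge1/2$. As $|\xi\Sigma|\ge t^{7/2}$, this contradicts \eqref{moment}. Hence $|G(\xi)|\le\er^{-1/(64\nu)}$ for all $\xi\ne0$. By \eqref{moment} again, Lemma \ref{lem:fourier} applies with any $s>2\nu+192\nu\log t$.
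\end{proof}

We now prove the upper bound in Theorem \ref{thm:even}. Put $n=\lceil5L/\log L\rceil$, and for $t>n$ let
\[
\nu(t)=\begin{cases}n\lceil\sqrt L\rceil&\text{if }t\le L^3,\\ \lceil3L/\log t\rceil&\text{if }t>L^3.\end{cases}
\]
Call a pair $(p,t)$, with $t>n$ and $t\mid p-1$, \emph{bad} if $F_4(p,t)$ or $F_{\nu(t)}(p,t)$ exceeds $t^3/p$. We claim that all but $o(x)$ integers $k\le x$ have the following properties.
\begin{itemize}
\item[(1)] There is no bad pair with $(p-1)/t$ dividing $k$.
\item[(2)] There is no prime $p>L$ with $p-1\mid k$.
\item[(3)] If $p^\tau\mid k$ with $\tau\ge2$, then $p^\tau\le\log L$.
\item[(4)] If $p\mid k$ and $p>\log L$, then $(k,p-1)\le p^{1/10}$.
\end{itemize}
Since $\nu(t)\le L^2$, Lemma \ref{lem:F} shows that the proportion of $k$ violating (1) is at most
\[
\sum_{(p,t)\text{ bad}}\frac{2t}p\le\sum_{t>n}\frac2{t^2}\sum_p\big(F_4(p,t)+F_{\nu(t)}(p,t)\big)\ll\frac{\log L}n=o(1).
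\]
For (2) we use a theorem of Erd\H os and Wagstaff \cite[Theorem 2]{EW}: for each $\eps>0$ there is a $Y$ such that, for $x>Y$, fewer than $\eps x$ integers up to $x$ have a divisor $p-1>Y$. Property (3) follows from the convergence of $\sum_p\sum_{\tau\ge2}p^{-\tau}$. Property (4) follows from the convergence of
\[
\sum_p\ssum{d\mid p-1\\d>p^{1/10}}\frac1{pd}.
\]

Let $k\le x$ satisfy (1)--(4). We bound $D(H_p)$ for every $p$, with $H_p$ as in Lemma \ref{lem:reduce}(ii).

First suppose that $p\mid k$. If $p\le\log L$, then $D(H_p)<p^\gamma\le(\log L)^3$ by (3). If $p>\log L$, then $\gamma=2$ by (3). By (4), the nonzero $k$-th powers modulo $p$ form a group of order $t\gg p^{9/10}$. Lemma \ref{lem:fourier} and the Gauss sum bound $|G(\xi)|\le\sqrt p/t$ provide three $k$-th powers of units whose sum is divisible by $p$. Squaring the sum gives nine whose sum is divisible by $p^2$. So $D(H_p)\le18L$, by Lemma \ref{lem:rank}.

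Now suppose that $p\nmid k$. Then $D(H_p)=D(p,t)$ with $t=(p-1)/(k,p-1)$. If $t=1$, then $D(p,t)<p\le L$ by (2). Bourgain, Glibichuk and Konyagin \cite{BGK} proved that if $t>p^{1/8}$, then $|G(\xi)|\ll p^{-c_3}$ for all $\xi\ne0$, with $c_3>0$ absolute. In that case $D(p,t)\ll1$ by Lemma \ref{lem:fourier}.

There remain the primes with $1<t\le p^{1/8}$. As $p\le kt+1$, these satisfy
\begin{equation}\label{psize}
\log p\le(8/7+o(1))L.
\end{equation}
If $t$ has a prime factor $\ell\le n$, then the elements of the subgroup of order $\ell$ sum to zero, and Lemma \ref{lem:rank} gives
\begin{equation}\label{critical}
D(p,t)\le n\log p\le\Big(\frac{40}7+o(1)\Big)\frac{L^2}{\log L}.
\end{equation}

Otherwise $t>n$ and $\phi(t)\ge n$, and $(p,t)$ is not bad, by (1). Write $\nu=\nu(t)$. If $t\le L^3$, the second bound of Lemma \ref{lem:E} gives
\[
E_\nu(t)\le L^{-n/4}\le\er^{-5L/4}.
\]
If $t>L^3$, then $\nu\le t^{1/3}$ and $\phi(t)\ge t^{5/6}$, and the first bound gives
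\[
E_\nu(t)\le t^{-\nu/2}\le\er^{-3L/2}.
\]
In both cases $E_\nu(t)\le1/p$ by \eqref{psize}. Lemma \ref{lem:mix} now yields $D(p,t)\ll\nu\log t\ll L^{3/2}$.

The largest of all these bounds is \eqref{critical}. Since $40/7<6$, Lemma \ref{lem:reduce}(ii) gives the upper bound in Theorem \ref{thm:even}. The lower bound was proved in Section \ref{sec:lower}. \qed

\medskip

Every case other than \eqref{critical} contributes $O(L^{3/2})$. The gap in Theorem \ref{thm:even} would therefore be closed by the bound $D(p,\ell)\ll\ell\log p/\log\ell$, which we leave open.

\end{document}
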